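\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\e{\mathbf{e}}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\Pb{\mathbb{P}}
\def\M{\mathbf{M}}
\def\p{\boldsymbol{p}}
\def\nb{\overline{\nu}}
\def\A{\mathcal{A}}
\allowdisplaybreaks

\begin{document}

\title[Maximal displacement of critical branching L\'evy processes]{On the maximal displacement of arbitrary critical branching L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\M$ be the rightmost point visited by a critical branching L\'evy process. With no assumption on the motion or on the critical offspring law, we determine the quantiles of $\M$ up to absolute constants, and we give a necessary and sufficient condition for its tail to be equivalent to a given regularly varying function of negative index. For stable offspring laws, this yields the exact range of validity of the known polynomial asymptotics, as well as the constants at the transitions between them. We also compare $\M$ with the supremum of the underlying L\'evy process when the latter drifts to $-\infty$.
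\end{abstract}

\maketitle

\section{Statement of the main results}

\subsection{Introduction}
Let $X$ be a branching L\'evy process on the line, issued from one ancestor at the origin. Every particle follows an independent copy of a L\'evy process $L$ during an exponential lifetime of mean 1. It is then replaced, where it stands, by a random number $\p$ of new particles. We suppose throughout that $\E[\p]=1$ and $\Pb(\p=1)<1$, so that the genealogical tree is finite. Our object is the tail
$$u(x)=\Pb(\M\geq x)$$
of the rightmost point $\M$ visited by the population. We leave aside the case where $-L$ is a subordinator, for which $\M=0$.

The problem goes back to Sawyer and Fleischman \cite{SF} for Brownian motion. It was later studied for centered random walks \cite{LS1}, stable processes \cite{LS2,Pro1,HJRS2} and spectrally negative processes \cite{Pro2}. Suppose that
\begin{equation}\label{eq:stable}
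n^\beta\,\Pb(\p\geq n)\longrightarrow c_\beta>0\qquad\text{for some }\beta\in(1,2).
\end{equation}
Hou, Jiang, Ren and Song \cite{HJRS} proved that if $L$ is centered, with variance $\sigma^2$ and a moment of order larger than $\frac{2\beta}{\beta-1}$, then
\begin{equation}\label{eq:HJRS}
u(x)\sim\Big(\frac{(\beta+1)\sigma^2}{c_\beta(\beta-1)\Gamma(2-\beta)\,x^2}\Big)^{\frac1{\beta-1}}.
\end{equation}
For centered branching random walks, the moment assumption has since been reduced to a little-$o$ condition on the tail of the steps. This is due to Leh\'ericy \cite{Leh} for finite variance, and to Aurillard and Mourichoux \cite{AM} for the whole stable domain of attraction; see also \cite{HZ} and the work of Zhang discussed in \cite{AM,HZ}. In the opposite direction, Maillard \cite{Mai} gave a sufficient condition for the maximum to be produced by one large step.

The work closest to ours is that of Profeta \cite{Pro3}, who treated three more situations under (\ref{eq:stable}). If $\E[L_1]>0$ and $L$ has a moment of order larger than $\frac{\beta}{\beta-1}$, he obtained
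\begin{equation}\label{eq:Pro}
u(x)\sim\Big(\frac{\E[L_1]}{c_\beta\Gamma(2-\beta)\,x}\Big)^{\frac1{\beta-1}}.
\end{equation}
If $\E[L_1]<0$ and the Laplace exponent of $L$ is analytic near a positive root $\omega$, he showed that $e^{\omega x}u(x)$ has a positive limit. Finally, he found an equivalent of order $x^{-\alpha/\beta}$ when the right tail of $L$ is regularly varying of index $-\alpha\in(-2,0)$ and dominates the left one.

Each of these results concerns one regime and gives sufficient conditions. Our aim is to treat all L\'evy processes and all critical offspring laws at once. We write
$$\Psi(\lambda)=\ln\E[e^{\lambda L_1}]=a\lambda+\frac{\eta^2}{2}\lambda^2+\int_\R\big(e^{\lambda y}-1-\lambda y1_{\{|y|<1\}}\big)\nu(dy)$$
whenever this makes sense, and $\nb(x)=\nu([x,\infty))$. Let $S_t=\sup_{s\leq t}L_s$ and $I_t=\inf_{s\leq t}L_s$, and let $\e_q$ be an exponential time of parameter $q$, independent of $L$. The offspring law enters through
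$$F(z)=z-1+\E[(1-z)^{\p}],\qquad G(z)=F(z)/z,\qquad z\in(0,1],$$
with $F(0)=G(0)=0$.

For integers $n,k\geq1$, set $q_n=G(2^{-n})$ and, with $\sup\emptyset=0$,
\begin{align*}
s_n&=\inf\big\{y\geq0:\ \Pb(S_{\e_{q_n}}>y)\leq 1/4\big\},\\
r_{n,k}&=\sup\big\{y>0:\ \E\big[\nb(y-I_{\e_{q_n}})\big]\geq 2^{-k}q_n\big\}.
\end{align*}
Thus $s_n$ is the typical progress of $L$ during a time $1/q_n$, and $r_{n,k}$ is the progress that a jump provides with probability of order $2^{-k}$. Put
$$D_n=\max\Big(s_n,\ \max_{1\leq k\leq n}\frac{r_{n,k}}{k}\Big),\qquad Q_n=r_{n,n}+\sum_{i=1}^nD_i .$$

\begin{theorem}\label{theo:1}
For every L\'evy process $L$, every critical offspring law and every $n\geq1$,
$$\Pb\big(\M\geq Q_n/4\big)\geq 2^{-n-2}\qquad\text{and}\qquad \Pb\big(\M>19\,Q_n\big)\leq 2^{-n+3}.$$
Consequently, for every $\gamma>0$, the moment $\E[\M^\gamma]$ is comparable to $\sum_{n\geq1}2^{-n}(s_n^\gamma+r_{n,n}^\gamma)$, with constants depending only on $\gamma$.
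\end{theorem}

We next turn to exact asymptotics. For $\theta>0$ and $x>2$, define
$$\Lambda_\theta(x)=\frac{\theta a}{x}+\frac{\theta(\theta+1)\eta^2}{2x^2}+\int_{(-\infty,x/2]}\Big(\big(1-\tfrac yx\big)^{-\theta}-1-\tfrac{\theta y}{x}1_{\{|y|<1\}}\Big)\nu(dy),$$
and let $z_\theta(x)$ be the largest $z\in[0,1]$ such that $F(z)\leq\nb(x)+z\Lambda_\theta(x)$.

\begin{theorem}\label{theo:2}
Take any L\'evy process $L$ and any critical offspring law. Let $w$ be regularly varying at $+\infty$ with index $-\theta<0$. The following are equivalent, as $x\to+\infty$:
\begin{enumerate}
\item[(i)] $u(x)\sim w(x)$;
\item[(ii)] $F(w(x))=\nb(x)+w(x)\Lambda_\theta(x)+o\big(F(w(x))+\nb(x)\big)$;
\item[(iii)] $z_\theta(x)\sim w(x)$.
\end{enumerate}
In other words, $u$ is regularly varying of index $-\theta$ if and only if $z_\theta$ is, and then $u\sim z_\theta$.
\end{theorem}

Under (\ref{eq:stable}), one has $F(z)\sim Cz^\beta$ at $0$ with $C=c_\beta\Gamma(2-\beta)/(\beta-1)$, see \cite[Lemma 3.1]{HJRS}. When $\p$ has finite variance, the same holds with $\beta=2$ and $C=\mathrm{Var}(\p)/2$.

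\begin{corollary}\label{cor}
Assume that $F(z)\sim Cz^\beta$ with $\beta\in(1,2]$, and let $K>0$.
\begin{enumerate}
\item Let $L_1$ have a finite mean $\mu$, and set $\theta=\frac1{\beta-1}$. Then
$$u(x)\sim Kx^{-\theta}\quad\Longleftrightarrow\quad x^{\theta\beta}\,\nb(x)\longrightarrow CK^\beta-\theta\mu K.$$
\item Let $L_1$ be centered with finite variance $\sigma^2$, and set $\theta=\frac2{\beta-1}$. Then
$$u(x)\sim Kx^{-\theta}\quad\Longleftrightarrow\quad x^{\theta\beta}\,\nb(x)\longrightarrow CK^\beta-\tfrac12\theta(\theta+1)\sigma^2K.$$
\item Let $\nb$ be regularly varying of any index $-\alpha<0$, and set $T(x)=\nb(x)^{\frac1\beta-1}$. Then
$$u(x)\sim\big(\nb(x)/C\big)^{1/\beta}\quad\Longleftrightarrow\quad L_{T(x)}/x\longrightarrow0\ \text{ in probability}.$$
If $\alpha<\frac\beta{\beta-1}$, this is also equivalent to $\nu((-\infty,-x])=o\big(\nb(x)^{1-1/\beta}\big)$.
\item Let $L_1$ have a finite mean $\mu<0$, and let $\nb$ be regularly varying of index $-\alpha$ with $\alpha>\frac{\beta}{\beta-1}$. Then $u(x)\sim\dfrac{x\,\nb(x)}{(\alpha-1)|\mu|}$.
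\end{enumerate}
\end{corollary}

The last theorem is aimed at the lighter tails produced by a negative drift.

\begin{theorem}\label{theo:3}
Assume that $L$ drifts to $-\infty$ and that $v(x)=\Pb(S_\infty\geq x)$ satisfies $\int_0^\infty G(v(x))dx<\infty$.
\begin{enumerate}
\item There is $c>0$ such that $c\,v\leq u\leq v$.
\item If, for some $\omega\geq0$, $v(x+y)/v(x)\to e^{-\omega y}$ for all $y>0$, then $u(x)/v(x)$ has a limit in $(0,1]$. This limit is $1$ when $\omega=0$.
\end{enumerate}
\end{theorem}

\subsection{Comments on the hypotheses}

Let us first compare with the earlier results, under (\ref{eq:stable}).

By Corollary \ref{cor}, Formula (\ref{eq:Pro}) holds for a process with positive finite mean \emph{if and only if} $\nb(x)=o(x^{-\beta/(\beta-1)})$. Likewise, (\ref{eq:HJRS}) holds for a centered process with finite variance \emph{if and only if} $\nb(x)=o(x^{-2\beta/(\beta-1)})$. Nothing more is required of the negative jumps. When $\nb(x)\sim cx^{-\alpha}$, the corollary settles every $\alpha$ in both situations, and also for a negative finite mean. At the critical index, $K$ is the positive root of an explicit equation. Point (3) contains the heavy-tailed theorem of \cite{Pro3}, see Remark \ref{rem:Pro}, and gives the optimal condition on the left tail.

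Suppose now that $\Psi(\omega)=0$ for some $\omega>0$, and that $L$ does not live on a lattice. Cram\'er's estimate \cite{BD} states that $e^{\omega x}v(x)$ has a finite limit, which is positive if and only if $\E[L_1e^{\omega L_1}]<\infty$. By Theorem \ref{theo:3}, the same statement holds for $e^{\omega x}u(x)$ as soon as $\int_0^1G(z)z^{-1}dz<\infty$, and in particular under (\ref{eq:stable}). The analyticity assumption of \cite{Pro3} is thus replaced by a necessary and sufficient one.

The numbers $r_{n,k}$ are easily estimated. If $\nb^{-1}(t)=\sup\{y>0:\nb(y)\geq t\}$ and $\widehat s_n$ is a median of $-I_{\e_{q_n}}$, then
$$\nb^{-1}(2^{1-k}q_n)-\widehat s_n\leq r_{n,k}\leq\nb^{-1}(2^{-k}q_n).$$
In view of Corollary \ref{cor}, one could expect $\M$ to be always explained by the typical motion or by one large jump, that is, by $r_{n,n}+\sum_{i\leq n}s_i$. This is false.

\begin{remark}
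Take $\Pb(\p=0)=\Pb(\p=2)=1/2$, so that $q_n=2^{-n-1}$. Let $L$ be the compound Poisson process with $\nu=\sum_{j\geq1}2^{-n_j}\delta_{y_j}$, where $n_j=2^{j^3}$ and $y_j=2^{n_j}/j^2$. Since $L$ has a finite mean, $s_i=O(2^i)$. For $n=n_j+O(1)$ and $j$ large, we have $r_{n,n}=y_j$, hence $r_{n,n}+\sum_{i\leq n}s_i=O(2^{n_j})$. However, $r_{i,n_j-i}\geq y_j$ for $n_j/2\leq i<n_j$, so that $Q_{n_j}\geq y_j\ln(n_j/2)$. This is of order $j2^{n_j}$.
\end{remark}

Theorem \ref{theo:1} gives orders of magnitude only. We do not obtain an equivalent of $u$ outside the situations of Theorems \ref{theo:2} and \ref{theo:3}, for instance when $u$ is slowly varying.

Our starting point is the integral equation of \cite{Pro3}, read as a Feynman--Kac formula as in \cite{LS1}. The expectation defining $r_{n,k}$ is the one in Vigon's formula for ladder heights \cite{Vig}. The form of Theorem \ref{theo:1} is inspired by the quantile estimates for sums of independent variables in \cite{HM}. Comparison with barriers, used for Theorem \ref{theo:2}, is a classical tool for semilinear equations, see e.g.\ \cite{Dyn}.

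\subsection{An integral equation}

The function $u$ is non-increasing and left-continuous, equals $1$ on $(-\infty,0]$ and tends to $0$ at $+\infty$. Let $\tau_x=\inf\{t\geq0:L_t\geq x\}$. By quasi-left-continuity, $\{S_t\geq x\}=\{\tau_x\leq t\}$ a.s.

\begin{lemma}\label{lem:eq}
Let $x>0$ and let $\zeta\leq\tau_x$ be a bounded stopping time. Let $\rho\geq0$ be a bounded Borel function and set $H_t=\int_0^t\rho(x-L_s)ds$. Then
\begin{equation}\label{eq:key}
\E\big[e^{-H_\zeta}u(x-L_\zeta)\big]=u(x)+\E\Big[\int_0^\zeta e^{-H_t}\big(F(u)-\rho u\big)(x-L_t)\,dt\Big].
\end{equation}
\end{lemma}

\begin{proof}
If $\p$ particles start at distance $y$ below the target, at least one family reaches it with probability $u(y)-F(u(y))$. Conditioning on the first branching event thus gives $u(x)=\E[Z]$, where
$$Z=e^{-\tau_x}+\int_0^{\tau_x}e^{-s}(u-F(u))(x-L_s)\,ds.$$
Let $(Z_t)$ be the bounded c\`adl\`ag martingale closed by $Z$. For $t\leq\tau_x$, set
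$$Y_t=e^t\Big(Z_t-\int_0^te^{-s}(u-F(u))(x-L_s)\,ds\Big).$$
By the strong Markov property, $Y_\zeta=u(x-L_\zeta)$ a.s.\ for each bounded stopping time $\zeta\leq\tau_x$. In particular, a.s., $Y_t=u(x-L_t)$ for almost all $t<\tau_x$. Hence $dY_t=F(u(x-L_t))dt+e^tdZ_t$. It remains to integrate $e^{-H_t}Y_t$ by parts and take expectations.
\end{proof}

We shall need the following facts about $F$ and $G$.

\begin{lemma}\label{lem:F}
The function $F$ is convex with $0\leq F'\leq1$. The function $G$ is increasing, and $G(sz)\geq sG(z)$ for $s,z\in[0,1]$. It extends analytically to the disc $|1-z|<1$, with a positive real part. Finally, for $y,z\in[0,1]$,
\begin{equation}\label{eq:F}
G(z)y-F(y)\leq zG(z)/4,\qquad\text{and}\qquad G(z)y-F(y)\geq0\ \text{ if }y\leq z.
\end{equation}
\end{lemma}

\begin{proof}
We have $F'(z)=1-\E[\p(1-z)^{\p-1}]$ and, since $\sum_{k\geq0}\Pb(\p>k)=1$,
$$G(z)=\sum_{k\geq1}\Pb(\p>k)\big(1-(1-z)^k\big).$$
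So $G$ is concave, and all the claims before (\ref{eq:F}) follow. The quantity $y(G(z)-G(y))$ is non-positive for $y\geq z$. For $y=sz$ with $s\leq1$, it lies between $0$ and $s(1-s)zG(z)$.
\end{proof}

\section{Proof of Theorem \ref{theo:1}}

\subsection{A key lemma}

For $q,y>0$, set
$$j_q(y)=\frac1q\,\E\big[\nb(y-I_{\e_q})\big]=\int_0^\infty e^{-qt}\,\E\big[\nb(y-I_t)\big]dt .$$
This function is non-increasing in $y$ and in $q$, while $qj_q(y)$ is non-decreasing in $q$. By Lemma \ref{lem:F}, $q_{n+1}\leq q_n\leq2q_{n+1}$. Therefore $r_{n,k}$ is non-decreasing in both indices, $s_n$ and $D_n$ are non-decreasing, and
\begin{equation}\label{eq:shift}
r_{n,k}\leq r_{n-d,\,k+d}\qquad\text{for }0\leq d<n.
\end{equation}

\begin{lemma}\label{lem:key}
Let $q,y>0$.
\begin{enumerate}
\item We have
\begin{align}
\E\big[e^{-q\tau_y};\,L_{\tau_y}\geq r\big]&\geq\Pb(S_{\e_q}<y)\,j_q(r)&&\text{for }r\geq y,\label{eq:overl}\\
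\E\big[e^{-q\tau_y};\,L_{\tau_y}\geq r\big]&\leq j_q(r-y)&&\text{for }r>y.\label{eq:overu}
\end{align}
\item If $q=G(z)$ and $x\geq y$, then
\begin{align}
u(x)&\leq\E\big[e^{-q\tau_y}u(x-L_{\tau_y})\big]+z/4,\label{eq:U}\\
u(x)&\geq\E\big[e^{-q\tau_y}u(x-L_{\tau_y})\big]\qquad\text{provided }u\leq z\text{ on }(x-y,\infty).\label{eq:L}
\end{align}
\end{enumerate}
\end{lemma}

\begin{proof}
By the Wiener--Hopf factorization \cite[Chapter VI]{Ber}, $L_{\e_q}-S_{\e_q}$ is independent of $S_{\e_q}$ and distributed as $I_{\e_q}$. For a compound Poisson process, this follows by adding a drift and letting it tend to $0$. Let $J$ be the event that $L_{\tau_y}\geq r$ and that $L$ jumps at time $\tau_y$. The compensation formula gives
$$\E[e^{-q\tau_y};J]=\E\Big[\int_0^{\tau_y}e^{-qt}\,\nb(r-L_t)dt\Big]=\E\big[j_q(r-S_{\e_q});\,S_{\e_q}<y\big].$$
Point (1) follows, since the jump is automatic when $r>y$. For Point (2), apply (\ref{eq:key}) with $\rho=q$ and $\zeta=\tau_y\wedge t$. Let $t\to\infty$ and use (\ref{eq:F}).
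\end{proof}

Define $x_0=0$ and $x_n=\inf\{x:u(x)\leq2^{-n}\}$ for $n\geq1$. This sequence is non-decreasing, and
$$u\geq2^{-n}\ \text{ on }(-\infty,x_n],\qquad u\leq2^{-n}\ \text{ on }(x_n,\infty).$$
The two estimates of Theorem \ref{theo:1} will therefore follow from
\begin{equation}\label{eq:goal}
Q_n\leq4x_{n+2}\qquad\text{and}\qquad x_n\leq19\,Q_{n+3}\qquad(n\geq1).
\end{equation}
We write $\Sigma_n=\sum_{i=1}^nD_i$, with $\Sigma_n=0$ for $n\leq0$.

\subsection{The lower bound}

Fix $n\geq1$, and take $z=2^{-n}$ and $q=q_n$. For $0<y<s_n$, Inequality (\ref{eq:L}) gives
$$u(x_n+y)\geq2^{-n}\,\Pb(S_{\e_q}\geq y)>2^{-n-2}.$$
Hence
\begin{equation}\label{eq:low1}
x_{n+2}\geq x_n+s_n.
\end{equation}
Next, let $1\leq k\leq n$ and $0<r<r_{n,k}$. Set $x=x_{n-k}+r$ and $y=x-x_n\leq r$. If $y\leq s_n$, then $x\leq x_{n+2}$ by (\ref{eq:low1}). If $y>s_n$, then (\ref{eq:L}) and (\ref{eq:overl}) give
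$$u(x)\geq2^{k-n}\,\E\big[e^{-q\tau_y};L_{\tau_y}\geq r\big]\geq2^{k-n}\cdot\tfrac34\cdot2^{-k}>2^{-n-2},$$
and again $x\leq x_{n+2}$. We have proved that
\begin{equation}\label{eq:low2}
x_{n+2}\geq x_{n-k}+r_{n,k}\qquad(1\leq k\leq n).
\end{equation}
By (\ref{eq:low1}) and (\ref{eq:low2}), there is $k\in\{1,\dots,n\}$ with $x_{n+2}\geq x_{n-k}+kD_n$. Since $(D_i)$ is non-decreasing,
$$\Sigma_n-\Sigma_{n-k-2}\leq(k+2)D_n\leq3kD_n.$$
By induction, $\Sigma_n\leq3x_{n+2}$ for all $n\geq-2$. Finally, (\ref{eq:low2}) with $k=n$ gives $r_{n,n}\leq x_{n+2}$. This proves the first half of (\ref{eq:goal}).

\subsection{The upper bound}

Fix $n\geq1$ and set $\ell=\lceil n/4\rceil$. Let $c_{n,k}=r_{n,2k+4}$ for $1\leq k<\ell$, and $c_{n,\ell}=r_{n,n+3}$. We claim that
\begin{equation}\label{eq:rec}
x_n\leq s_n+\max_{1\leq k\leq\ell}\big(x_{n-k}+c_{n,k}\big).
\end{equation}
Take $y>s_n$ and $x>y+\max_k(x_{n-k}+c_{n,k})$. On the whole line,
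$$u\leq2^{1-n}+\sum_{k=1}^{\ell-1}2^{k+1-n}\,1_{(-\infty,x_{n-k}]}+1_{(-\infty,x_{n-\ell}]}.$$
Insert this bound in (\ref{eq:U}) with $z=2^{-n}$, and apply (\ref{eq:overu}) with $r=x-x_{n-k}$. Since $\E[e^{-q_n\tau_y}]\leq1/4$ and $r-y>c_{n,k}$, we obtain
$$u(x)\leq\frac{2^{-n}}4+\frac{2^{1-n}}4+\sum_{k\geq1}2^{k+1-n}\,2^{-2k-4}+2^{-n-3}=2^{-n}.$$
This proves (\ref{eq:rec}).

Iterating (\ref{eq:rec}) produces a decreasing path of integers from $n$ to $0$. A step from $N$ to $N-k$ costs $s_N+c_{N,k}$, and $x_n$ is at most the total cost. The terms $s_N$ add up to at most $\Sigma_n$. Call a step \emph{long} if $k=\lceil N/4\rceil$, and \emph{short} otherwise.

For a short step, $k<N/4$, so every integer $i\in(N-k,N]$ satisfies $i>3k$. By (\ref{eq:shift}),
$$c_{N,k}=r_{N,2k+4}\leq r_{i,3k+3}\leq r_{i+3,3k+3}\leq6k\,D_{i+3}.$$
Averaging over $i$ gives $c_{N,k}\leq6\sum_{N-k<i\leq N}D_{i+3}$. These ranges of $i$ are disjoint, so the short steps contribute at most $6\Sigma_{n+3}$.

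Let $N_1>N_2>\cdots\geq1$ be the starting points of the long steps. The first one contributes at most $r_{n+3,n+3}$. For $j\geq2$, we have $N_j\leq\frac34N_{j-1}$, that is, $N_j\leq3(N_{j-1}-N_j)$. Hence
$$r_{N_j,N_j+3}\leq(N_j+3)D_{N_j+3}\leq4N_jD_{N_j+3}\leq12\sum_{N_j<i\leq N_{j-1}}D_{i+3}.$$
Altogether, $x_n\leq r_{n+3,n+3}+19\Sigma_{n+3}$, which completes the proof of (\ref{eq:goal}).

\subsection{The moments}

The moment $\E[\M^\gamma]$ is comparable to $\sum_n2^{-n}x_n^\gamma$, hence to $\sum_n2^{-n}Q_n^\gamma$ by (\ref{eq:goal}). With $y_n=\max(s_n,r_{n,n})$, we have $y_n\leq Q_n\leq2\sum_{i\leq n}y_i$. Moreover,
$$\Big(\sum_{i\leq n}y_i\Big)^\gamma\leq C_\gamma\max_{i\leq n}2^{(n-i)/2}y_i^\gamma\leq C_\gamma\sum_{i\leq n}2^{(n-i)/2}y_i^\gamma .$$
Multiplying by $2^{-n}$ and summing over $n$ ends the proof. \qed

\section{Proof of Theorem \ref{theo:2}}

\subsection{Two key lemmas}

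Let $A$ be the generator of $-L$, acting on $f\in C_b^2(\R)$ by
$$Af(x)=-af'(x)+\frac{\eta^2}2f''(x)+\int_\R\big(f(x-y)-f(x)+y1_{\{|y|<1\}}f'(x)\big)\nu(dy).$$
By Dynkin's formula, (\ref{eq:key}) holds with $f$ and $Af$ in place of $u$ and $F(u)$.

\begin{lemma}\label{lem:comp}
Let $f\in C_b^2(\R)$ be positive and non-increasing, with $f=1$ on $(-\infty,0]$ and $f(+\infty)=0$. Let $R>0$.
\begin{enumerate}
\item If $Af\leq F(f)$ on $(R,\infty)$, there is $d\geq0$ such that $u(\cdot+d)\leq f$.
\item If $Af\geq F(f)$ on $(R,\infty)$, then $u(\cdot-R)\geq f$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), choose $d\geq0$ with $u(d)\leq f(R)$ and set $\widetilde u=u(\cdot+d)$. Then $\widetilde u\leq f$ on $(-\infty,R]$. Write $F(\widetilde u)-F(f)=\rho\,(\widetilde u-f)$ with $0\leq\rho\leq1$. For $x>R$, subtract the identities (\ref{eq:key}) for $\widetilde u$ and $f$, with $\zeta=\tau_{x-R}\wedge t$. This gives
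$$(\widetilde u-f)(x)\leq\E\big[e^{-H_\zeta}(\widetilde u-f)(x-L_\zeta)\big]\leq\E\big[\widetilde u(x-L_t);\,t<\tau_{x-R}\big].$$
A non-zero L\'evy process oscillates or drifts to $\pm\infty$, so $L_t\to-\infty$ a.s.\ on $\{\tau_{x-R}=\infty\}$. The right-hand side thus tends to $0$ as $t\to\infty$. For (2), take $\widetilde u=u(\cdot-R)$, which equals $1$ on $(-\infty,R]$, and exchange the roles of $\widetilde u$ and $f$.
\end{proof}

\begin{lemma}\label{lem:weak}
If $\varphi$ is a smooth probability density supported in $[0,\varepsilon]$, then $A(u*\varphi)=F(u)*\varphi$ on $(\varepsilon,\infty)$.
\end{lemma}

\begin{proof}
For $y>0$, Formula (\ref{eq:key}) with $\rho=0$ and $\zeta=\tau_y\wedge t$ gives
$$\E[u(y-L_t)]-u(y)=\E\Big[\int_0^{t\wedge\tau_y}F(u(y-L_s))ds\Big]-\E\big[1-u(y-L_t);\,\tau_y\leq t\big].$$
Divided by $t$, the first term on the right is bounded by $1$, and it tends to $F(u(y))$ as $t\downarrow0$ at every continuity point of $u$. The second expectation is at most $\Pb(L_t<y\leq S_t)$. For $0<\delta<K$, the Markov property at $\tau_\delta$ yields
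$$\int_\delta^K\Pb(L_t<y\leq S_t)\,dy\leq\Pb(\tau_\delta\leq t)\,\E\Big[K\wedge2\sup_{s\leq t}|L_s|\Big].$$
This is $o(t)$, since $\Pb(\tau_\delta\leq t)=O(t)$ by Dynkin's formula. We conclude by convolving with $\varphi$, dividing by $t$ and letting $t\downarrow0$.
\end{proof}

\subsection{Rescaling}

Let $\chi(y)=\max(-1,\min(y,1))$, and let $\nu_R$ be the L\'evy measure of $L/R$. The characteristics of $L/R$ relative to $\chi$ are
$$a_R=\frac aR+\int_\R\Big(\chi\big(\tfrac yR\big)-\tfrac yR1_{\{|y|<1\}}\Big)\nu(dy),\qquad m_R(dy)=\frac{\eta^2}{R^2}\delta_0(dy)+(y^2\wedge1)\nu_R(dy).$$
Their size $h(R)=|a_R|+m_R(\R)$ is a version of Pruitt's function \cite{Pru}. For $0<\delta<s$, the generator $A_R$ of $-L/R$ splits as
$$A_Rf(s)=A_R^\delta f(s)+\int_{(s-\delta,\infty)}\big(f(s-y)-f(s)\big)\nu_R(dy),$$
where
$$A_R^\delta f(s)=-a_Rf'(s)+\int_\R\frac{(f(s-y)-f(s))1_{\{y\leq s-\delta\}}+\chi(y)f'(s)}{y^2\wedge1}\,m_R(dy).$$
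The integrand equals $f''(s)/2$ at $y=0$. Note that $A_R^\delta f$ only involves $f$ on $[\delta,\infty)$. With $f_\theta(s)=s^{-\theta}$, we have
\begin{equation}\label{eq:Lambda}
s^{-\theta}\Lambda_\theta(Rs)=A_R^{s/2}f_\theta(s),\qquad\text{and in particular}\qquad\Lambda_\theta(x)=O(h(x)).
\end{equation}

Fix $w$ as in the theorem. For large $R$, set
$$N(R)=F(w(R))+h(R)w(R),\qquad t_R=\frac{w(R)}{N(R)},\qquad V_R(s)=\frac{\nb(Rs)}{N(R)}.$$
We call a sequence $R\to\infty$ \emph{convergent} if, along it:
\begin{itemize}
\item $F(w(R))/N(R)\to\kappa$ and $t_Ra_R\to b$;
\item $t_Rm_R\to m$ weakly on the compact interval $[-\infty,+\infty]$;
\item $G(c\,w(R))/G(w(R))\to g(c)$, locally uniformly on $\{\mathrm{Re}\,c>0\}$.
\end{itemize}
Every sequence tending to infinity has a convergent subsequence. For the third item, this is Montel's theorem, because the functions have a positive real part by Lemma \ref{lem:F} and equal $1$ at $c=1$. The limit $g$ is analytic, non-decreasing on $(0,\infty)$, and $g(1)=1$. By the choice of $N$,
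\begin{equation}\label{eq:norm}
\kappa+|b|+m([-\infty,+\infty])=1.
\end{equation}
Also, locally uniformly in $s>0$,
\begin{equation}\label{eq:Phi}
F(w(Rs))/N(R)\longrightarrow\Phi(s):=\kappa s^{-\theta}g(s^{-\theta}).
\end{equation}
Since $t_Rm_R((s,\infty))\leq w(R)V_R(s)$ and $w(R)\to0$, we have the implication
\begin{equation}\label{eq:neg}
V_R(s)\text{ is bounded for each }s>0\quad\Longrightarrow\quad m((0,+\infty])=0.
\end{equation}
When $m((0,+\infty])=0$, we define, for functions $f$ vanishing at $+\infty$,
$$\A f(s)=-bf'(s)+\int_{[-\infty,0]}\frac{f(s-y)-f(s)+\chi(y)f'(s)}{y^2\wedge1}\,m(dy).$$

\begin{lemma}\label{lem:conv}
Take a convergent sequence and $0\leq\varepsilon<\delta<s$. Let $f_R$ be non-negative, non-increasing $C^2$ functions on $(\varepsilon,\infty)$. Assume that they converge with two derivatives, locally uniformly, to a function $f$ with $f(+\infty)=0$. Then $t_RA_R^\delta f_R(s)$ is bounded. If $m((0,+\infty])=0$, it converges to $\A f(s)$.
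\end{lemma}

\begin{proof}
By monotonicity, $f_R\to f$ uniformly on $[\delta,\infty)$. Together with Taylor's formula near $y=0$, this shows that the integrand of $A_R^\delta f_R(s)$ converges uniformly on $\R$ to that of $A_R^\delta f(s)$. The latter is bounded, and extends continuously to $[-\infty,s-\delta)$. Both claims follow from the weak convergence of $t_Rm_R$.
\end{proof}

Assume that $m((0,+\infty])=0$, and set for $\lambda>0$
$$\psi(\lambda)=b\lambda+\int_{[-\infty,0]}\frac{e^{\lambda y}-1-\lambda\chi(y)}{y^2\wedge1}\,m(dy).$$
The integrand is $O(1+\lambda^2)$, uniformly in $y$. Writing $f_\theta$ as a mixture of exponentials, we obtain by Fubini's theorem
\begin{equation}\label{eq:Lap}
\A f_\theta(s)=\frac1{\Gamma(\theta)}\int_0^\infty\psi(\lambda)\lambda^{\theta-1}e^{-\lambda s}d\lambda.
\end{equation}
We have $\psi(0+)=-m(\{-\infty\})\leq0$, and $\psi''>0$ unless $m((-\infty,0])=0$. Thus $\psi\equiv0$ forces $b=0$ and $m=0$.

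We call a convergent sequence \emph{balanced} if $m((0,+\infty])=0$ and
$$V_R(s)\longrightarrow V(s):=\Phi(s)-\A f_\theta(s)\qquad\text{for all }s>0.$$
Note that $V$ is continuous. The next lemma provides the strict inequalities that the comparison requires.

\begin{lemma}\label{lem:sign}
For a balanced sequence and a positive $c\neq1$, the number
$$\Delta(c)=\kappa c\,(g(c)-1)+(c-1)V(1)$$
is non-zero and has the sign of $c-1$.
\end{lemma}

\begin{proof}
Each of the two terms is zero or has the sign of $c-1$. Suppose that both vanish. Since $V$ is non-negative and non-increasing, $V=0$ on $[1,\infty)$. Moreover, either $\kappa=0$, or $g$ is constant between $1$ and $c$ and so $g\equiv1$ by analyticity. In both cases $\A f_\theta(s)=\kappa s^{-\theta}$ for $s\geq1$. By (\ref{eq:Lap}) and the injectivity of the Laplace transform, $\psi\equiv\kappa$. As $\psi(0+)\leq0$, we get $\kappa=0$ and $\psi\equiv0$. This contradicts (\ref{eq:norm}).
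\end{proof}

Finally, let $f_R\in C_b^2(\R)$ be non-negative and non-increasing, with $f_R=1/w(R)$ on $(-\infty,0]$. Then, for $0<\delta<s$,
\begin{equation}\label{eq:jumps}
\big(1-w(R)f_R(s)\big)V_R(s)\ \leq\ t_RA_Rf_R(s)-t_RA_R^\delta f_R(s)\ \leq\ V_R(s-\delta).
\end{equation}
The lower bound is obtained by keeping only the jumps $y\geq s$, and the upper bound from $f_R\leq1/w(R)$.

\subsection{Proof of the equivalences}

We compare (i), (ii) and (iii) with the statement
\begin{center}
(B)\quad every convergent sequence is balanced.
\end{center}

\medskip\noindent\emph{(B) implies (i).}
By the smooth variation theorem \cite[Theorem 1.8.2]{BGT}, there is a smooth $\widetilde w\sim w$ such that $x^k\widetilde w^{(k)}(x)/\widetilde w(x)\to f_\theta^{(k)}(1)$ for all $k$. Fix a positive $c\neq1$. Choose $w_c\in C_b^2(\R)$ non-increasing, equal to $1$ on $(-\infty,0]$ and to $c\,\widetilde w$ near $+\infty$. The functions $f_R(s)=w_c(Rs)/w(R)$ converge to $cf_\theta$ as in Lemma \ref{lem:conv}, with $\varepsilon=0$.

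Along a convergent sequence, apply Lemma \ref{lem:conv} and (\ref{eq:jumps}) at $s=1$, and let $\delta\downarrow0$. This gives
$$\frac{Aw_c(R)}{N(R)}=t_RA_Rf_R(1)\longrightarrow c\,\A f_\theta(1)+V(1)=c\kappa-(c-1)V(1).$$
Since $F(w_c(R))/N(R)\to\kappa c\,g(c)$, we get
$$\frac{F(w_c(R))-Aw_c(R)}{N(R)}\longrightarrow\Delta(c).$$
Every sequence has a convergent subsequence, so Lemma \ref{lem:sign} shows that $F(w_c)-Aw_c$ has the sign of $c-1$ near $+\infty$. Now apply Lemma \ref{lem:comp}, noting that a fixed shift of the argument does not change $w$ asymptotically. We obtain $\limsup u/w\leq c$ for all $c>1$, and $\liminf u/w\geq c$ for all $c<1$.

\medskip\noindent\emph{(i) implies (B).}
Take a convergent sequence, $0<\varepsilon<\delta<s$, and $\varphi$ as in Lemma \ref{lem:weak}. Set $f_R=(u(R\,\cdot)/w(R))*\varphi$. By (i), $f_R$ converges to $f_\theta*\varphi$ on $(\varepsilon,\infty)$ as in Lemma \ref{lem:conv}. By Lemma \ref{lem:weak}, and since (\ref{eq:Phi}) holds with $u(Rs)$ in place of $w(Rs)$,
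$$t_RA_Rf_R(s)=\frac{\big(F(u(R\,\cdot))*\varphi\big)(s)}{N(R)}\longrightarrow(\Phi*\varphi)(s).$$
Lemma \ref{lem:conv} and the left inequality in (\ref{eq:jumps}) show that $V_R(s)$ is bounded. As $s>0$ is arbitrary, $m((0,+\infty])=0$ by (\ref{eq:neg}). Hence $t_RA_R^\delta f_R(s)\to((\A f_\theta)*\varphi)(s)$, and (\ref{eq:jumps}) becomes
$$\limsup V_R(s)\leq(V*\varphi)(s)\leq\liminf V_R(s-\delta).$$
Use the first inequality at $s$ and the second at $s+\delta$, and let $\varepsilon,\delta\downarrow0$. Since $V$ is continuous, $V_R(s)\to V(s)$.

\medskip\noindent\emph{(B) implies (iii).}
Fix a positive $c\neq1$. By (\ref{eq:Lambda}) and Lemma \ref{lem:conv}, along every convergent sequence,
$$\frac{F(c\,w(R))-\nb(R)-c\,w(R)\Lambda_\theta(R)}{N(R)}\longrightarrow\kappa c\,g(c)-V(1)-c\,\A f_\theta(1)=\Delta(c).$$
So the numerator has the sign of $c-1$ for all large $R$. By convexity, the set of $z$ such that $F(z)\leq\nb(R)+z\Lambda_\theta(R)$ is the interval $[0,z_\theta(R)]$. Hence, for large $R$, $z_\theta(R)<c\,w(R)$ if $c>1$, and $z_\theta(R)\geq c\,w(R)$ if $c<1$.

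\medskip\noindent\emph{(iii) implies (ii).}
For large $x$, we have $0<z_\theta<1$, so $z_\theta\Lambda_\theta=F(z_\theta)-\nb$. Also $F(z_\theta)\sim F(w)$ by Lemma \ref{lem:F}. Therefore
$$w\Lambda_\theta=(1+o(1))F(w)-(1+o(1))\nb,$$
which is (ii).

\medskip\noindent\emph{(ii) implies (B).}
Take a convergent sequence and $s>0$. By (ii), for large $R$,
$$\nb(Rs)\leq3F(w(Rs))+2w(Rs)|\Lambda_\theta(Rs)|.$$
The right-hand side is $O(N(R))$, by (\ref{eq:Phi}), (\ref{eq:Lambda}) and Lemma \ref{lem:conv}. So $V_R(s)$ is bounded and $m((0,+\infty])=0$. Lemma \ref{lem:conv} now gives $w(Rs)\Lambda_\theta(Rs)/N(R)\to\A f_\theta(s)$. Writing (ii) at $x=Rs$ and dividing by $N(R)$, we obtain $V_R(s)\to V(s)$. \qed

\subsection{Proof of Corollary \ref{cor}}

If $L_1$ has a finite mean $\mu$, then
$$\Lambda_\theta(x)=\frac\theta x\Big(\mu-\int_{(x/2,\infty)}y\,\nu(dy)\Big)+\frac{\theta(\theta+1)\eta^2}{2x^2}+\int_{(-\infty,x/2]}\Big(\big(1-\tfrac yx\big)^{-\theta}-1-\tfrac{\theta y}x\Big)\nu(dy).$$
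The last integrand is $O(|y/x|^2\wedge|y/x|)$. By dominated convergence, $x\Lambda_\theta(x)\to\theta\mu$. If $\mu=0$ and the variance is finite, then likewise $x^2\Lambda_\theta(x)\to\theta(\theta+1)\sigma^2/2$.

Points (1) and (2) are thus the equivalence of (i) and (ii) for $w(x)=Kx^{-\theta}$. For Point (4), take $\theta=\alpha-1$ and $w(x)=x\nb(x)/(\theta|\mu|)$. Then $w\Lambda_\theta\sim-\nb$, and $F(w)=o(\nb)$ because $\beta(\alpha-1)>\alpha$. So (ii) holds.

For Point (3), take $w=(\nb/C)^{1/\beta}$ and $\theta=\alpha/\beta$. Then $F(w)\sim\nb$ and $G(w)\sim C^{1/\beta}/T$. The characteristics of $L_{T(x)}/x$ are $T(x)a_x$ and $T(x)m_x$. By the continuity theorem for infinitely divisible laws \cite[Theorem 8.7]{Sato}, this variable tends to $0$ in probability if and only if $T(x)h(x)\to0$.

If $Th\to0$, then $w\Lambda_\theta=o(F(w))$ by (\ref{eq:Lambda}), and (ii) holds. Conversely, assume that $u\sim w$. Every convergent sequence is balanced, and $V=\Phi$ because $\nb\sim F(w)$. Hence $\A f_\theta\equiv0$, so $\psi\equiv0$ and $(b,m)=0$. This means that $\kappa=1$ for every convergent sequence, that is, $Th\to0$.

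Finally, write $\Pi(x)=\nu(\{|y|\geq x\})$. The definition of $h$ gives, for $x\geq1$,
$$\Pi(x)\leq h(x)\leq\frac{\mathrm{const}}x\Big(1+\int_1^x\Pi(y)\,dy\Big).$$
If $\alpha<\frac\beta{\beta-1}$, then $1/T$ is regularly varying of index larger than $-1$. By Karamata's theorem, $Th\to0$ is then equivalent to $T\Pi\to0$. Since $T\nb\to0$, only the condition on the left tail remains. \qed

\begin{remark}\label{rem:Pro}
The heavy-tailed theorem of \cite{Pro3} assumes that $\Pb(S_{\e_1}\geq x)\sim\Pb(L_{\e_1}\geq x)$ is regularly varying of index $-\alpha\in(-2,0)$, and that $\Pb(L_{\e_1}\leq-x)=O(\Pb(L_{\e_1}\geq x))$. Let us check that Point (3) applies. For $\delta\in(0,1/2)$, use (\ref{eq:overl}) with $r=y=x$, and (\ref{eq:overu}) with $y=\delta x$ and $r=(1-\delta)x$. With the Markov property at $\tau_{\delta x}$, this gives
$$(1-o(1))\,\nb((1+\delta)x)\leq\Pb(S_{\e_1}\geq x)\leq\Pb(S_{\e_1}\geq\delta x)^2+\nb((1-2\delta)x).$$
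Hence $\nb(x)\sim\Pb(S_{\e_1}\geq x)$. The first inequality applied to $-L$, together with the Wiener--Hopf factorization, yields
$$\Pb(L_{\e_1}\leq-x)\geq\Pb(S_{\e_1}\leq x)\,\Pb(I_{\e_1}\leq-2x)\geq(1-o(1))\,\nu((-\infty,-3x]).$$
So $\nu((-\infty,-x])=O(\nb(x))$, while $\alpha<2<\frac\beta{\beta-1}$.
\end{remark}

\section{Proof of Theorem \ref{theo:3}}

Here $v(x)=\Pb(\tau_x<\infty)$. For $x>0$, set $H_t=\int_0^tG(u(x-L_s))ds$. Apply (\ref{eq:key}) with $\rho=G(u)$ and $\zeta=\tau_{x-K}\wedge t$, where $0\leq K<x$, and let $t\to\infty$. Since $L$ drifts to $-\infty$, we obtain
\begin{equation}\label{eq:FK}
u(x)=\E\big[e^{-H_{\tau_{x-K}}}\,u(x-L_{\tau_{x-K}});\ \tau_{x-K}<\infty\big].
\end{equation}
Taking $K=0$ shows that $u\leq v$.

\subsection{First bounds}

The Markov property gives $v(y+y')\geq v(y)v(y')$ for $y,y'\geq0$, and $v(1)>0$ since $-L$ is not a subordinator. By transience, $U=\int_0^\infty\Pb(|L_t|\leq1)dt$ is finite. For an integer $n\geq0$, let $\pi_n$ be the probability that $x-L$ enters $[n,n+1]$ strictly before $\tau_x$. The Markov property at the entrance time gives $v(x)\geq\pi_nv(n+1)\geq\pi_nv(n)v(1)$. It also gives
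\begin{align*}
\E\Big[\int_0^{\tau_x}1_{[n,n+1]}(x-L_t)\,dt;\ \tau_x<\infty\Big]&=\E\Big[\int_0^{\tau_x}(v1_{[n,n+1]})(x-L_t)\,dt\Big]\\
&\leq U\pi_nv(n)\leq\frac U{v(1)}\,v(x).
\end{align*}
Before time $\tau_{x-K}$, we have $x-L_t>K$. Summing over $n$ and using $u\leq v$, we deduce that
\begin{equation}\label{eq:eps}
\E\big[H_{\tau_{x-K}};\,\tau_x<\infty\big]\leq\varepsilon_K\,v(x),\qquad\text{where}\quad\varepsilon_K=\frac U{v(1)}\sum_{n\geq\lfloor K\rfloor}G(v(n)).
\end{equation}
By assumption, $\varepsilon_0<\infty$ and $\varepsilon_K\to0$. Jensen's inequality in (\ref{eq:FK}) with $K=0$ yields $u\geq e^{-\varepsilon_0}v$. This is Point (1).

\subsection{The limit}

Let $O_y$ have the law of $L_{\tau_y}-y$ given $\tau_y<\infty$. By (\ref{eq:FK}), the bound $1-e^{-H}\leq H$, the inequality $u\leq v$ and the Markov property,
\begin{equation}\label{eq:approx}
0\leq v(x-K)\,\E\big[u(K-O_{x-K})\big]-u(x)\leq\E\big[H_{\tau_{x-K}};\,\tau_x<\infty\big]\leq\varepsilon_K\,v(x).
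\end{equation}
Given $S_\infty\geq y$, the variable $S_\infty-y$ is distributed as the sum of $O_y$ and an independent copy of $S_\infty$. Its conditional tail converges to $t\mapsto e^{-\omega t}$. Hence, for $\lambda>0$,
$$\E[e^{-\lambda O_y}]\xrightarrow[y\to\infty]{}\frac{\omega}{(\omega+\lambda)\,\E[e^{-\lambda S_\infty}]}.$$
So $O_y$ converges in law if $\omega>0$, and tends to $+\infty$ in probability if $\omega=0$. As $u$ is monotone, $\E[u(K-O_y)]$ converges for every $K$ outside a countable set, and the limit is $1$ if $\omega=0$.

Divide (\ref{eq:approx}) by $v(x)$ and use $v(x-K)/v(x)\to e^{\omega K}$. For such $K$, the upper and lower limits of $u/v$ differ by at most $\varepsilon_K$, and the lower limit is at least $1-\varepsilon_K$ if $\omega=0$. Letting $K\to\infty$ proves Point (2). \qed

\begin{thebibliography}{99}

\bibitem{AM} A. Aurillard and M. Mourichoux. Subordination of discrete snakes. arXiv:2610.02115, 2026.

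\bibitem{Ber} J. Bertoin. \emph{L\'evy processes}. Cambridge University Press, 1996.

\bibitem{BD} J. Bertoin and R. A. Doney. Cram\'er's estimate for L\'evy processes. \emph{Statist. Probab. Lett.} 21 (1994), 363--365.

\bibitem{BGT} N. H. Bingham, C. M. Goldie and J. L. Teugels. \emph{Regular variation}. Cambridge University Press, 1987.

\bibitem{Dyn} E. B. Dynkin. A probabilistic approach to one class of nonlinear differential equations. \emph{Probab. Theory Related Fields} 89 (1991), 89--115.

\bibitem{HM} P. Hitczenko and S. Montgomery-Smith. Measuring the magnitude of sums of independent random variables. \emph{Ann. Probab.} 29 (2001), 447--466.

\bibitem{HJRS} H. Hou, Y. Jiang, Y.-X. Ren and R. Song. Tail probability of maximal displacement in critical branching L\'evy process with stable branching. \emph{Bernoulli} 31 (2025).

\bibitem{HJRS2} H. Hou, Y. Jiang, Y.-X. Ren and R. Song. Tail probability of maximal displacement in critical and subcritical branching stable processes. arXiv:2504.05540, 2025.

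\bibitem{HZ} H. Hou and Y. Zhu. Asymptotic behaviours of critical branching random walk in $\R^d$. arXiv:2607.08187, 2026.

\bibitem{LS1} S. P. Lalley and Y. Shao. On the maximal displacement of critical branching random walk. \emph{Probab. Theory Related Fields} 162 (2015), 71--96.

\bibitem{LS2} S. P. Lalley and Y. Shao. Maximal displacement of critical branching symmetric stable processes. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 52 (2016).

\bibitem{Leh} T. Leh\'ericy. Maximum displacement of critical centered branching random walks under minimal assumptions. arXiv:2510.12034, 2025.

\bibitem{Mai} P. Maillard. The maximum of a tree-indexed random walk in the big jump domain. \emph{ALEA} 13 (2016), 545--561.

\bibitem{Pro1} C. Profeta. Extreme values of critical and subcritical branching stable processes with positive jumps. arXiv:2109.04769, 2021.

\bibitem{Pro2} C. Profeta. Maximal displacement of spectrally negative branching L\'evy processes. \emph{Bernoulli} 30 (2024).

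\bibitem{Pro3} C. Profeta. On the maximal displacement of some critical branching L\'evy processes with stable offspring distribution. arXiv:2503.18451, 2025.

\bibitem{Pru} W. E. Pruitt. The growth of random walks and L\'evy processes. \emph{Ann. Probab.} 9 (1981), 948--956.

\bibitem{Sato} K. Sato. \emph{L\'evy processes and infinitely divisible distributions}. Cambridge University Press, 1999.

\bibitem{SF} S. Sawyer and J. Fleischman. Maximum geographic range of a mutant allele considered as a subtype of a Brownian branching random field. \emph{Proc. Natl. Acad. Sci. USA} 76 (1979), 872--875.

\bibitem{Vig} V. Vigon. Votre L\'evy rampe-t-il? \emph{J. London Math. Soc.} 65 (2002), 243--256.

\end{thebibliography}

\end{document}
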